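\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\A{\mathcal{A}}
\def\bA{\mathbf{A}}
\def\W{\mathcal{W}}
\def\Law{\mathcal{L}}
\def\Err{\mathcal{E}}
\def\n{\nabla}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{{\Large\bfseries Sharp approximation of Riemannian\\ measures by Stein's method}}
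\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Wasserstein bound obtained by Stein's method of pairs, due to Fang, Shao and Xu on Euclidean space and to Thompson on Riemannian manifolds, contains a third moment multiplied by a logarithm. We remove the logarithm for exchangeable pairs. For pairs that are only identically distributed, we show that it cannot be removed in dimension two or more, and we confine it to a conditional third moment. Our bounds hold whenever the curvature and Bakry-Emery-Ricci tensors are bounded and the diffusion contracts in the Wasserstein distance. No derivative of either tensor and no injectivity radius is involved. We also treat unbounded Bakry-Emery-Ricci tensors, and deduce the optimal rate of convergence for the invariant measures of geodesic random walks.
\end{abstract}

\section{Introduction}

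Stein's method of pairs uses a small random perturbation $W'$ of a random variable $W$ to bound the distance from the law of $W$ to a target measure. This article concerns the Wasserstein bound that the method produces for targets on a Riemannian manifold. We determine when the logarithm in the known bound is needed, and we reduce the geometric assumptions.
\bigbreak
For normal approximation on the line, Stein's bound for an exchangeable pair \cite{Stein} involves the third moment of $W'-W$. R\"ollin \cite{Rollin} observed that it is enough for $W$ and $W'$ to have the same law. In higher dimensions, the solution to the Stein equation with Lipschitz data need not have a Lipschitz Hessian \cite{GMS,Raic}. Fang, Shao and Xu \cite{FSX} accordingly obtained a bound with an extra logarithm, and Thompson \cite{Thompson} extended it to manifolds.
\bigbreak
To state his result, let $M$ be a complete connected Riemannian manifold of dimension $n$, with volume measure $\mu$ and curvature tensor $R$. For a smooth function $\psi$ with $c:=\int e^{2\psi}d\mu<\infty$, set
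\[
\A:=\tfrac12\Delta+\n\psi,\qquad d\mu_\psi:=c^{-1}e^{2\psi}d\mu,\qquad \Ric_\psi:=\Ric-2\Hess\psi .
\]
(The density is written $e^\psi$ in \cite{Thompson}. The invariant density of $\A$ is $e^{2\psi}$, so we read the results there with this normalization.) Suppose that $\Ric_\psi\geq 2K>0$, and that the tensors $R$ and
\begin{equation}\label{eq:tensor}
\n\Ric_\psi^\sharp+d^\star R-2R(\n\psi)
\end{equation}
are bounded together with their covariant derivatives. Then \cite[Theorem~6.3]{Thompson} states, for identically distributed $W$ and $W'=\exp_W\delta$ and any $\lambda>0$, that
\begin{equation}\label{eq:old}
\W(\Law(W),\mu_\psi)\leq C\left(\frac1\lambda\E[|\delta|^3(|\log|\delta||\vee1)]+\E|R_1|+\E|R_2|\right).
\end{equation}
The remainders $R_1$ and $R_2$, recalled in Section \ref{sec:pairs}, compare the first two conditional moments of $\delta$ with the coefficients of $\lambda\A$.
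\bigbreak
The closest later result that we know is that of Fang and Koike \cite{FK}. For Gaussian targets on $\R^n$ and exchangeable pairs, they replaced the first term in \eqref{eq:old} by a multiple of $(\E|\delta|^4/\lambda)^{1/2}$. On manifolds, Le, Lewis, Bharath and Fallaize \cite{LLBF} derived Stein factors by coupling, and Cheng, Thalmaier and Wang \cite{CTW} bounded the quadratic Wasserstein distance by a Stein discrepancy when $R$ and \eqref{eq:tensor} are bounded. Bonis \cite{Bonis} states a quadratic Wasserstein bound for Markov chains in terms of all the conditional moments of $\delta$, with a logarithm attached to the third. We comment on its hypotheses in Section \ref{sec:sharp}.
\bigbreak
\textbf{Main results.} Suppose that $R$ is bounded and that \emph{either} $\Ric_\psi$ \emph{or} $\n\Ric_\psi$ is bounded. Suppose also that $\Ric_\psi$ is bounded below by a positive constant outside a compact set. These conditions follow from those of \cite{Thompson}, and they hold for every $\psi$ when $M$ is compact. Theorem \ref{thm:main} shows that every exchangeable pair then satisfies
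\begin{equation}\label{eq:new}
\W(\Law(W),\mu_\psi)\leq C\left(\frac1\lambda\E|\delta|^3+\E|R_1|+\E|R_2|\right).
\end{equation}
To our knowledge this is new even for the Gaussian measure on $\R^2$. Since $\E|\delta|^2/\lambda$ is close to $n$ when $R_2$ is small, the Cauchy-Schwarz inequality shows that, in fixed dimension, the third moment in \eqref{eq:new} is dominated by the fourth moment term of \cite{FK}. Unlike \cite{FK}, we do not track the dependence on the dimension.
\bigbreak
For pairs that are only identically distributed, Theorem \ref{thm:main} gives \eqref{eq:new} with one more remainder, built from the truncated conditional third moments of $\delta$. This bound implies \eqref{eq:old}. It is free of the logarithm for geodesic random walks with symmetric noise, which need not be reversible, and gives the optimal rate $\sqrt\lambda$ for their invariant measures. Theorem \ref{thm:growth} is a weighted version in which $\n\Ric_\psi$ may grow polynomially.
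\bigbreak
Two counterexamples complete the picture. Theorem \ref{thm:log} shows that without exchangeability the logarithm in \eqref{eq:old} cannot be replaced by anything of smaller order, whenever $n\geq2$ and $M$ is compact or the target is Gaussian. Theorem \ref{thm:corner} shows that the constant in \eqref{eq:old} cannot depend on $n$, $\|R\|_\infty$ and $K$ alone.
\bigbreak
The proof combines the splitting of the semigroup integral at time $|\delta|^2$, from \cite{FSX,Thompson}, with the symmetrization of the cubic Taylor term, from \cite{FK}. What makes this work is that the Hessian of the solution satisfies an estimate of Zygmund type along geodesics. To prove it, we show that all derivatives of curvature in the commutation relations can be put in divergence form. We then average a commutation formula against an energy estimate, a device used for the Hessian in \cite{CTW}. For $\psi=0$, estimates for heat kernels on tensors under a bound on $R$ alone were obtained by other methods by Han and Wang \cite{HW}.
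\bigbreak
\textbf{Organization of the paper.} Sections \ref{sec:stein}, \ref{sec:taylor} and \ref{sec:pairs} treat the Stein equation, the Taylor remainder and the pairs. The main results are in Section \ref{sec:main}, the application to random walks in Section \ref{sec:walks} and the counterexamples in Section \ref{sec:sharp}. The geometric analysis is postponed to Sections \ref{sec:comm}, \ref{sec:form} and \ref{sec:est}, which do not depend on the results of Sections \ref{sec:main}--\ref{sec:sharp}. The weighted bound is proved in Section \ref{sec:growth}.

\section{Stein equation}\label{sec:stein}

Tensors are measured in the Hilbert-Schmidt norm, and $Z:=\n\psi$. We say that (H) holds, with constant $\kappa\geq0$, if $\|R\|_\infty\leq\kappa$, $\Ric_\psi\geq-\kappa$ and at least one of the following is true:
\[
\text{(H1)}\quad\|\Ric_\psi\|_\infty\leq\kappa,\qquad\qquad\text{(H2)}\quad\|\n\Ric_\psi\|_\infty\leq\kappa .
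\]
If both are true we fix one of them. Unless stated otherwise, $C$ denotes a constant depending only on $n$ and $\kappa$, whose value may change from line to line.
\bigbreak
The assumptions of \cite{Thompson} imply (H2). Indeed, paired with a third vector, the tensor \eqref{eq:tensor} is a trilinear form. In its last two arguments, $\n\Ric_\psi$ is symmetric while the other two terms are antisymmetric. So a bound on \eqref{eq:tensor} gives a bound on $\n\Ric_\psi$.
\bigbreak
When $\Ric_\psi$ is bounded below, the diffusion $X$ generated by $\A$ does not explode and its semigroup $P_t$ preserves $\mu_\psi$. Define
\[
\ell(t):=\sup\{\Lip(P_th):h\text{ bounded},\ \Lip(h)\leq1\},\qquad\Lambda:=\int_0^\infty\ell(t)\,dt .
\]

\begin{proposition}\label{prop:Lambda}
If $\Ric_\psi\geq2K>0$ then $\Lambda\leq1/K$. If $\Ric_\psi\geq2K>0$ outside a compact set, in particular if $M$ is compact, then $\Lambda<\infty$.
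\end{proposition}

\begin{proof}
In the first case $\ell(t)\leq e^{-Kt}$, by \cite[Theorem~2.3.3]{WangBook}. For the second we use \cite[Theorem~2.1]{Wang}, which together with the index lemma says the following. Suppose there are $K_1,K_2,r_0>0$ such that, along every unit speed minimizing geodesic of length $r$, the integral of $\Ric_\psi(\dot\gamma,\dot\gamma)$ is at least $-K_1r$ if $r\leq r_0$ and at least $K_2r$ if $r>r_0$. Then $\ell$ decays exponentially. The hypothesis holds here because the time spent by a minimizing geodesic in a compact set is at most the diameter of that set.
\end{proof}

The Wasserstein distance $\W(\nu_1,\nu_2)$ is the supremum of $|\nu_1(h)-\nu_2(h)|$ over bounded $h$ with $\Lip(h)\leq1$. By \cite[Theorem~1]{AFLR}, a Lipschitz function is a uniform limit of smooth functions with arbitrarily small loss in the Lipschitz constant, so we may take $h$ smooth. For such $h$ and for $\tau>1$, we call
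\begin{equation}\label{eq:sol}
f:=-\int_0^\tau P_th\,dt
\end{equation}
a \emph{Stein solution}. It is smooth and bounded, with $\|df\|_\infty\leq\Lambda$ and $\A f=h-P_\tau h$. Moreover
\[
|P_\tau h(x)-\mu_\psi(h)|\leq\int_M\big(\ell(\tau)d(x,y)\wedge2\|h\|_\infty\big)\,d\mu_\psi(y).
\]
If $\Lambda<\infty$ then $\ell(\tau)\to0$ along a sequence, and dominated convergence gives
\begin{equation}\label{eq:reduce}
\W(\nu,\mu_\psi)\leq\sup\{|\nu(\A f)|:f\text{ is a Stein solution}\}
\end{equation}
for every probability measure $\nu$.

\section{Taylor expansion}\label{sec:taylor}

For $v\in T_xM$ let $\gamma(s):=\exp_x(sv)$, and let $v^\dagger:=-\dot\gamma(1)$ be the initial velocity of the reversed geodesic. For $f\in C^2(M)$ define
\[
\Err_f(v):=f(\exp_xv)-f(x)-df(v)-\tfrac12\n df(v,v).
\]
Denoting parallel transport along $\gamma$ by $/\!/$, we define the H\"older seminorm of a tensor field $a$ by
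\[
[a]:=\sup_{0\neq v\in TM}|v|^{-1/2}\,|/\!/_1^{-1}a(\gamma(1))-a(\gamma(0))| .
\]
The geodesics here need not be minimizing. If $a$ is $C^1$ then the difference is at most $2\|a\|_\infty\wedge|v|\|\n a\|_\infty$, so
\begin{equation}\label{eq:interp}
[a]^2\leq2\|a\|_\infty\|\n a\|_\infty .
\end{equation}

\begin{definition}
A function $f\in C^2(M)$ is \emph{$B$-regular} if $\n df=\int_0^1H_t\,dt$ for a measurable family of $C^1$ tensor fields satisfying
\[
\|H_t\|_\infty\leq Bt^{-1/2},\qquad\|\n H_t\|_\infty\leq Bt^{-1},\qquad[\n H_t]\leq Bt^{-5/4}.
\]
\end{definition}

Such a function has $\|\n df\|_\infty\leq2B$. Its cubic Taylor term, truncated at the scale of $v$, is
\[
J(v):=\frac16\int_0^1\1_{\{|v|^2\leq t\}}\n H_t(v,v,v)\,dt,\qquad\text{with}\quad|J(v)|\leq\frac B3|v|^3\log_+\frac1{|v|}.
\]
The next lemma shows that $J$ accounts for the whole of the logarithm, and that $J$ is almost odd under reversal.

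\begin{lemma}\label{lem:taylor}
Suppose $f$ is $B$-regular. Then for all $v\in TM$, with $r=|v|$, we have
\[
|\Err_f(v)-J(v)|\leq4Br^2(r\wedge1),\qquad|J(v)+J(v^\dagger)|\leq Br^2(r\wedge1).
\]
\end{lemma}

\begin{proof}
Set $\phi_t(s):=H_t(\dot\gamma(s),\dot\gamma(s))$. By Taylor's theorem
\[
\Err_f(v)=\int_0^1I_t\,dt,\qquad I_t:=\int_0^1(1-s)(\phi_t(s)-\phi_t(0))\,ds,
\]
and $|I_t|\leq Br^2t^{-1/2}$. If $r>1$ then $J(v)=J(v^\dagger)=0$ and we are done. Suppose $r\leq1$. Since $\dot\gamma$ is parallel, $\phi_t'=\n H_t(\dot\gamma,\dot\gamma,\dot\gamma)$, and hence
\[
|\phi_t'(s)-\phi_t'(0)|\leq Br^{7/2}t^{-5/4},\qquad|I_t-\tfrac16\phi_t'(0)|\leq\tfrac12Br^{7/2}t^{-5/4}.
\]
Therefore
\[
|\Err_f(v)-J(v)|\leq Br^2\int_0^{r^2}t^{-1/2}dt+\tfrac12Br^{7/2}\int_{r^2}^1t^{-5/4}dt\leq4Br^3 .
\]
Finally $J(v)+J(v^\dagger)=\frac16\int_{r^2}^1(\phi_t'(0)-\phi_t'(1))\,dt$, whose modulus is at most $\frac23Br^3$.
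\end{proof}

\section{Identical pairs}\label{sec:pairs}

Let $\delta$ be a random tangent vector with base point $W$ and $\E|\delta|^2<\infty$, and set $W':=\exp_W\delta$. We speak of an \emph{identical pair} if $W$ and $W'$ have the same law, and of an \emph{exchangeable pair} if $\delta$ and $\delta^\dagger$ have the same law on $TM$. In \cite{Thompson} it is assumed that $(W,W')$ almost surely avoids the cut locus, and $\delta$ is the velocity of the minimizing geodesic. In that case our notion of exchangeability is the usual one. We do not need this assumption.
\bigbreak
For $\lambda>0$, and with $\{e_i\}$ an orthonormal basis of $T_WM$, define $R_1$, $R_2$ and $R_3(r)$ by
\begin{gather*}
\E[\delta|W]=\lambda(R_1+Z(W)),\qquad\E[\delta^{\otimes2}|W]=\lambda\Big(2R_2+\sum_ie_i\otimes e_i\Big),\\
\E[\delta^{\otimes3}\1_{\{|\delta|\leq r\}}|W]=\lambda R_3(r).
\end{gather*}
The first two are the remainders of \cite{FSX,Thompson}. Suppose $\E|R_1|<\infty$ and that $f$, $df$, $\n df$ and $\A f$ are bounded. For an identical pair we have $\E[f(W')-f(W)]=0$, and conditioning on $W$ gives
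\begin{equation}\label{eq:identity}
\E[\A f(W)]=-\E[df(R_1)]-\E[\n df(R_2)]-\frac1\lambda\E[\Err_f(\delta)].
\end{equation}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose (H) holds and $\Lambda<\infty$. Then there is a constant $C$, depending only on $n$ and $\kappa$, such that for all $\lambda>0$ and all identical pairs we have
\[
\W(\Law(W),\mu_\psi)\leq C(1+\Lambda)\left(\frac1\lambda\E[|\delta|^2(|\delta|\wedge1)]+\E|R_1|+\E|R_2|+\int_0^1\E|R_3(r)|\,\frac{dr}r\right).
\]
If the pair is exchangeable then the integral can be omitted.
\end{theorem}

\begin{proof}
We may assume $\E|R_1|<\infty$. Let $f$ be a Stein solution. By Theorem \ref{thm:regular} it is $B$-regular with $B=C(1+\Lambda)$. Writing $\sigma:=\E[|\delta|^2(|\delta|\wedge1)]$, equation \eqref{eq:identity} and Lemma \ref{lem:taylor} give
\[
|\E[\A f(W)]|\leq\Lambda\E|R_1|+2B\,\E|R_2|+\frac{4B\sigma}\lambda+\frac1\lambda|\E[J(\delta)]|.
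\]
By Fubini's theorem and conditioning on $W$,
\[
\frac1\lambda|\E[J(\delta)]|=\frac16\left|\int_0^1\E[\n H_t(R_3(\sqrt t))]\,dt\right|\leq\frac B3\int_0^1\E|R_3(r)|\,\frac{dr}r .
\]
If the pair is exchangeable, we use instead the second part of Lemma \ref{lem:taylor}:
\[
|\E[J(\delta)]|=\tfrac12|\E[J(\delta)+J(\delta^\dagger)]|\leq\tfrac12B\sigma .
\]
In both cases the result follows from \eqref{eq:reduce}.
\end{proof}

The integral in Theorem \ref{thm:main} is at most $\lambda^{-1}\E[|\delta|^3\log_+(1/|\delta|)]$. We therefore have the following corollary, which contains \cite[Theorems~6.3 and~7.6]{Thompson}.

\begin{corollary}\label{cor:main}
Suppose (H) holds and $\Lambda<\infty$. Then \eqref{eq:old} holds for all identical pairs and \eqref{eq:new} holds for all exchangeable pairs, with a constant depending only on $n$, $\kappa$ and $\Lambda$.
\end{corollary}

For some natural targets both $\Ric_\psi$ and $\n\Ric_\psi$ are unbounded. One example is $\psi=-|x|^2-|x|^4$ on $\R^n$. Another is $\psi=-b\,d^2(o,\cdot)$, with $4b>n-1$, on the hyperbolic space of curvature $-1$. Neither satisfies the assumptions of \cite[Theorem~6.3]{Thompson}, but both are covered by the next theorem, which is proved in Section \ref{sec:growth}.

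\begin{theorem}\label{thm:growth}
Suppose $\|R\|_\infty<\infty$, $\Ric_\psi\geq2K>0$ and $|\n\Ric_\psi|\leq\kappa w$, where $w:=(1+d(o,\cdot))^N$ for some $o\in M$ and $N\geq0$. Then there is a constant $C$, depending only on $M,\psi,o$ and $N$, such that for all $\lambda>0$ and all identical pairs with $\E[w(W)^3|\delta|^2]<\infty$ we have
\begin{align*}
\W(\Law(W),\mu_\psi)\leq C\bigg(&\frac1\lambda\E[w(W)^3|\delta|^2(|\delta|\wedge1)]+\E|R_1|\\
&+\E[w(W)|R_2|]+\int_0^1\E[w(W)^2|R_3(r)|]\,\frac{dr}r\bigg).
\end{align*}
If the pair is exchangeable then the integral can be omitted.
\end{theorem}

\section{Geodesic random walks}\label{sec:walks}

Consider a Markov chain that moves from $x$ to $\exp_x(\lambda Z(x)+\sqrt\lambda\,\xi)$. Here $\xi$ is a random vector in $T_xM$ whose law is symmetric and has identity covariance. That law may be discrete, and need only depend measurably on $x$. Walks with non-Gaussian noise were studied by Cheng, Zhang and Sra \cite{CZS}, whose estimates involve a bound on $\n R$.

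\begin{theorem}\label{thm:walk}
Suppose (H) holds, $\Lambda<\infty$ and $0<\lambda\leq1$. If $\nu$ is an invariant probability measure for the chain then
\[
\W(\nu,\mu_\psi)\leq C(1+\Lambda)\sqrt\lambda\,\big(\E|\xi|^3+\nu(|Z|^2)\big),
\]
where the expectation is taken with the chain started from $\nu$.
\end{theorem}

\begin{proof}
Assume the right-hand side is finite. Take $W$ with law $\nu$ and $\delta=\lambda Z+\sqrt\lambda\,\xi$. Then $R_1=0$, $R_2=\frac\lambda2Z\otimes Z$ and
\[
|\delta|^2(|\delta|\wedge1)\leq8\lambda^{3/2}|\xi|^3+4\lambda^2|Z|^2 .
\]
To bound $R_3$, note that for any vectors with $|v|\leq|u|$ we have
\begin{align*}
\int_0^1\big|u^{\otimes3}\1_{\{|u|\leq r\}}-v^{\otimes3}\1_{\{|v|\leq r\}}\big|\frac{dr}r
&\leq3|u|^2|u-v|\log_+\frac1{|u|}+\1_{\{|v|\leq1\}}|v|^3\log\frac{|u|}{|v|}\\
&\leq4|u||u-v| .
\end{align*}
Let $\tilde\delta:=\sqrt\lambda\,\xi-\lambda Z$. Given $W$, the vectors $\delta$ and $-\tilde\delta$ have the same law, so
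\[
2\lambda R_3(r)=\E[\delta^{\otimes3}\1_{\{|\delta|\leq r\}}-\tilde\delta^{\otimes3}\1_{\{|\tilde\delta|\leq r\}}|W].
\]
Since $|\delta-\tilde\delta|=2\lambda|Z|$, it follows that
\[
\int_0^1\E|R_3(r)|\,\frac{dr}r\leq4\,\E[|Z|(\sqrt\lambda|\xi|+\lambda|Z|)]\leq6\sqrt\lambda\,(\E|\xi|^2+\nu(|Z|^2)).
\]
As $1\leq\E|\xi|^2\leq\E|\xi|^3$, the result follows from Theorem \ref{thm:main}.
\end{proof}

On a compact manifold, with $\E|\xi|^3$ bounded, this gives the rate $\sqrt\lambda$, whereas \eqref{eq:old} gives $\sqrt\lambda\log(1/\lambda)$. The rate is optimal. On the torus $\R^n/\mathbb Z^n$ take $\psi=0$, $n\lambda=k^{-2}$ for an integer $k\geq3$, and $\xi$ uniform on $\{\pm\sqrt n\,e_i\}$. The uniform measure $\nu$ on the grid of mesh $1/k$ is invariant, and testing against the distance to the grid gives $\W(\nu,\mu_0)\geq1/(4k)$. This pair is exchangeable, with $R_1=R_2=0$ and $\E|\delta|^3/\lambda=n/k$, so \eqref{eq:new} is also attained up to a constant.

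\section{Sharpness}\label{sec:sharp}

In this section we suppose either that $M$ is compact, or that $M=\R^n$ with $\Ric_\psi$ bounded and $\Ric_\psi\geq2K>0$. In both cases Corollary \ref{cor:main} applies.
\bigbreak
Both counterexamples come from one construction. Fix a Lipschitz function $m:M\to[0,1]$ with compact support, not identically zero, and a smooth vector field $V$ of unit length on that support. Fix $j\in\{0,1\}$, and fix $\epsilon\in(0,1)$ smaller than the injectivity radius. For $\lambda\leq\epsilon^2$ consider the Markov chain that moves from $x$ to $\exp_x\delta$, where $\delta=\epsilon V(x)$ with probability $j\lambda m(x)/(2\epsilon^2)$, and otherwise
\begin{equation}\label{eq:small}
\delta=\lambda\Big(Z-\frac{jm}{2\epsilon}V\Big)+\sqrt\lambda\Big(\id-\frac m2V\otimes V\Big)^{1/2}\xi,
\end{equation}
with $\xi$ uniform on the sphere of radius $\sqrt n$ in $T_xM$. In the next lemma all limits are as $\lambda\downarrow0$ with the other data fixed, and constants may depend on those data.

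\begin{lemma}\label{lem:chain}
For small $\lambda$ the chain has an invariant probability measure $\nu_\lambda$ such that, with $q_\lambda:=\nu_\lambda(m)$, the associated identical pair avoids the cut locus and has the following properties.
\begin{itemize}
\item[(i)] $\E|R_1|=o(1)$ and $\E|R_2|=\frac{1-j}4q_\lambda+o(1)$. If $\Phi$ is measurable with $0\leq\Phi(r)\leq r^3(|\log r|\vee1)$ then $\frac1\lambda\E[\Phi(|\delta|)]=\frac j{2\epsilon^2}\Phi(\epsilon)q_\lambda+o(1)$.
\item[(ii)] $\liminf q_\lambda>0$.
\item[(iii)] If $f\in C_c^\infty(M)$, or if $f$ is a Stein solution, then
\[
\Lip(\A f)\,\W(\nu_\lambda,\mu_\psi)\geq\left|\int_Mm\Big(\frac{1-j}4\n df(V,V)-\frac j{2\epsilon^2}\Err_f(\epsilon V)\Big)d\nu_\lambda\right|-o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Direct calculation gives
\[
R_1=O(\lambda),\qquad R_2=-\tfrac{1-j}4\,mV\otimes V+O(\lambda(1+|Z|^2)).
\]
The chain is Feller, so it has an invariant measure if $M$ is compact. On $\R^n$ the field $Z$ grows at most linearly and $\<x,Z(x)\>\leq-K|x|^2+C|x|$. Since
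\[
|x+\delta|^4-|x|^4\leq4|x|^2\<x,\delta\>+C|x|^2|\delta|^2+C|\delta|^4,
\]
the conditional mean of the left-hand side is at most $\lambda(C-K|x|^4)$ for small $\lambda$. The Krylov-Bogoliubov argument then gives an invariant measure whose fourth moment is bounded uniformly in $\lambda$. In both cases $\nu_\lambda(|Z|^4)$ is bounded, and for small $\lambda$ all steps are shorter than the injectivity radius.

As $\Phi(r)\leq C(r^{5/2}+r^4)$, the steps \eqref{eq:small} contribute $O(\lambda^{1/4})$ to $\frac1\lambda\E[\Phi(|\delta|)]$. This proves (i). By (i) and Corollary \ref{cor:main},
\[
0<\mu_\psi(m)\leq q_\lambda+\Lip(m)\W(\nu_\lambda,\mu_\psi)\leq Cq_\lambda+o(1),
\]
which proves (ii). The functions in (iii) satisfy $\mu_\psi(\A f)=0$ and $|\Err_f(v)|\leq C|v|^3(|\log|v||\vee1)$, in the second case by Lemma \ref{lem:taylor} and Theorem \ref{thm:regular}. So (iii) follows from \eqref{eq:identity}.
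\end{proof}

\begin{theorem}\label{thm:log}
Suppose $n\geq2$, with $M$ and $\psi$ as above. Let $\varphi$ be measurable, with $0\leq\varphi(r)\leq|\log r|\vee1$ and $\varphi(r)=o(|\log r|)$ as $r\downarrow0$. Then there is no constant $C$ such that
\[
\W(\Law(W),\mu_\psi)\leq C\left(\frac1\lambda\E[|\delta|^3\varphi(|\delta|)]+\E|R_1|+\E|R_2|\right)
\]
for all $\lambda>0$ and all identical pairs avoiding the cut locus.
\end{theorem}

\begin{proof}
We use the classical example of a harmonic polynomial multiplied by a logarithm. In normal coordinates $y$ about a point $o$, let $\chi$ be a fixed cut-off function equal to $1$ near $o$, and set
\[
f_\epsilon:=\chi\,p\log(|y|^2+\epsilon^2),\qquad p:=y_1^3-3y_1y_2^2 .
\]
In this proof, constants depend on $M$, $\psi$ and $\chi$ but not on $\epsilon$. For $k\geq1$ the $k$th derivatives of the logarithm are $O((|y|+\epsilon)^{-k})$. Hence $|\partial f_\epsilon|$, $|\partial^2f_\epsilon|$ and $|y||\partial^3f_\epsilon|$ are uniformly bounded. Since $p$ is harmonic, near $o$ the coordinate Laplacian $\Delta_0f_\epsilon$ contains no undifferentiated logarithm, so its gradient is uniformly bounded. The second order coefficients of $\A-\frac12\Delta_0$ vanish at $o$. We conclude that $\Lip(\A f_\epsilon)\leq C_0$.

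On the ball $B(o,2\epsilon)$ we have $\partial^3f_\epsilon=2(\log\epsilon)\,\partial^3p+O(1)$. Take $m$ supported in $B(o,\epsilon)$, with $V=\partial_1/|\partial_1|$ near $o$ and $j=1$. For $x\in B(o,\epsilon)$, the geodesic $s\mapsto\exp_x(sV)$, $0\leq s\leq\epsilon$, stays in $B(o,2\epsilon)$ and has velocity $\partial_1+O(\epsilon)$. The third derivative of $f_\epsilon$ along it is therefore $12\log\epsilon+O(1)$. For small $\epsilon$ it follows that
\[
\Err_{f_\epsilon}(\epsilon V)=\epsilon^3(2\log\epsilon+O(1))\leq-\epsilon^3|\log\epsilon|
\]
on the support of $m$. If the stated inequality held with constant $C$, parts (i) and (iii) of Lemma \ref{lem:chain} would give
\[
\tfrac12\epsilon|\log\epsilon|\,q_\lambda-o(1)\leq C_0\W(\nu_\lambda,\mu_\psi)\leq\tfrac12C_0C\epsilon\varphi(\epsilon)\,q_\lambda+o(1).
\]
Letting $\lambda\downarrow0$ and using (ii), we get $|\log\epsilon|\leq C_0C\varphi(\epsilon)$. This is false for small $\epsilon$.
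\end{proof}

\begin{theorem}\label{thm:corner}
On $\R^2$, consider all smooth $\psi$ for which $\Ric_\psi$ is bounded and $\Ric_\psi\geq2$. The Hessians of the corresponding Stein solutions are not uniformly bounded, and there is no constant $C$ such that \eqref{eq:old} holds for all these $\psi$ and all identical pairs.
\end{theorem}

\begin{proof}
The second claim follows from the first. Indeed, suppose \eqref{eq:old} holds with constant $C$ and let $f$ be a Stein solution, so that $\Lip(\A f)\leq2$. Lemma \ref{lem:chain}, with $j=0$ and $V$ a constant unit vector, gives
\[
|\nu_\lambda(m\,\n df(V,V))|\leq2Cq_\lambda+o(1).
\]
Letting $\lambda\downarrow0$ and then shrinking the support of $m$ to a point, we get $|\n df(V,V)|\leq2C$ everywhere.

For the first claim we use the standard corner singularity of the Neumann problem. In polar coordinates let $\Omega:=\{0\leq\theta\leq2\pi/3\}$, and on $\Omega$ set
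\[
f_*:=\chi(r)r^{3/2}\cos(3\theta/2),\qquad h:=\tfrac12\Delta f_*-\<x,\n f_*\>,
\]
where $\chi$ is smooth, compactly supported and equal to a positive constant near $0$. The function $f_*$ satisfies the Neumann condition and is harmonic near the vertex. So $h$ is bounded and Lipschitz on $\Omega$, and by scaling $\chi$ we may assume $\Lip(h)\leq1$. Extend $h$ to $\R^2$ by composing with the nearest point projection onto $\Omega$, and let $h_k$ be its mollification at scale $1/k$.

Let $n_1,n_2$ be the outward normals of $\Omega$. Let $\zeta$ be a smooth convex function with bounded second derivative, vanishing on $(-\infty,0]$ and positive elsewhere. The potentials
\[
\psi_k(x):=-\tfrac12|x|^2-k\zeta(\<x,n_1\>)-k\zeta(\<x,n_2\>)
\]
are of the required type, and $e^{2\psi_k}$ decreases to $e^{-|x|^2}\1_\Omega$. Let $f_k$ be the Stein solution \eqref{eq:sol} for $\psi_k$, $h_k$ and $\tau=k$. Then $\|df_k\|_\infty\leq1$, and the term $P_\tau h_k$ is uniformly bounded with Lipschitz constant at most $e^{-k}$.

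Suppose the Hessians of the $f_k$ are uniformly bounded. Along a subsequence, $f_k-f_k(0)$ converges in $C^1_{\rm loc}$ to a function $f$ with bounded Lipschitz gradient, and $P_\tau h_k$ converges locally uniformly to a constant $c_0$. Passing to the limit in the weak form of the equation for $f_k$ gives
\[
-\frac12\int_\Omega\<\n f,\n\phi\>e^{-|x|^2}dx=\int_\Omega(h-c_0)\phi\,e^{-|x|^2}dx
\]
for compactly supported Lipschitz $\phi$, and hence for all Lipschitz $\phi$. By Green's formula, $f_*$ satisfies the same identity with $0$ in place of $c_0$. Taking $\phi=1$ gives $c_0=0$, and taking $\phi=f-f_*$ then shows that $f-f_*$ is constant on $\Omega$. But $\n f_*$ is not Lipschitz at the vertex, which is a contradiction.
\end{proof}

The preprint \cite{Bonis} states estimates for all derivatives of $P_t$ with constants depending only on $n$ and a lower bound for $\Ric_\psi$. Integrated in time, the second order estimate there would contradict Theorem \ref{thm:corner}. We do not use those estimates.

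\section{Commutation relations}\label{sec:comm}

Let $E_k:=(T^\star M)^{\otimes k}$. Only $k\leq5$ will occur, so we suppress the dependence of constants on $k$. Our conventions are $R(X,Y)=\n^2_{X,Y}-\n^2_{Y,X}$, with the direction of differentiation placed in the first slot, and $\dv b:=\sum_i(\n_{e_i}b)(e_i,\ldots)$. On sections of $E_k$ define
\[
L:=\tfrac12\square+\n_Z,\qquad(\bA a)(v_1,\ldots,v_k):=(La)(v_1,\ldots,v_k)-\frac12\sum_{i=1}^ka(v_1,\ldots,\Ric_\psi^\sharp v_i,\ldots,v_k),
\]
where $\square$ is the trace of $\n^2$. We write $a*b$ for any universal linear combination of contractions of $a\otimes b$. The following weighted Bianchi identity is familiar from the study of Ricci solitons.

\begin{lemma}\label{lem:bianchi}
For tangent vectors $X,u,v$ we have
\[
\Big\<\sum_i(\n_{e_i}R)(e_i,X)u+2R(Z,X)u,v\Big\>=(\n_v\Ric_\psi)(u,X)-(\n_u\Ric_\psi)(v,X).
\]
\end{lemma}

\begin{proof}
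By the second Bianchi identity, the sum contributes $(\n_v\Ric)(u,X)-(\n_u\Ric)(v,X)$. Moreover
\[
\<R(Z,X)u,v\>=\<R(u,v)Z,X\>=(\n_u\Hess\psi)(v,X)-(\n_v\Hess\psi)(u,X).
\]
Adding twice this to the previous expression gives the result.
\end{proof}

\begin{lemma}\label{lem:comm}
For smooth sections $a$ of $E_k$ and $b$ of $E_{k+1}$ we have
\begin{align}
\n\bA a&=\bA\n a+R*\n a+\n\Ric_\psi*\,a,\label{eq:comm1}\\
\dv Lb&=\bA\dv b+R*\n b+\Ric_\psi*\,\n b+\n\Ric_\psi*\,b.\label{eq:comm2}
\end{align}
\end{lemma}

\begin{proof}
Let $R^E$ denote the curvature of $E_k$, which is $-R$ acting in each slot in turn. The Ricci identity gives (see \cite[Sections~9 and~10]{Thompson})
\begin{align*}
\n_X\square a&=(\square\n a)(X)-\n_{\Ric^\sharp X}a+2\sum_iR^E(X,e_i)\n_{e_i}a-\sum_i(\n_{e_i}R^E)(e_i,X)a,\\
\n_X\n_Za&=(\n_Z\n a)(X)+\n_{\n_XZ}a-R^E(Z,X)a .
\end{align*}
Add half the first line to the second. By Lemma \ref{lem:bianchi}, the terms with no derivative of $a$ combine to $\n\Ric_\psi*\,a$, so
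\begin{equation}\label{eq:comm0}
\n_XLa=(L\n a)(X)-\tfrac12\n_{\Ric_\psi^\sharp X}a+(R*\n a+\n\Ric_\psi*\,a)(X).
\end{equation}
The second term on the right is the zeroth order part of $\bA$ acting in the first slot of $\n a$. Differentiating the zeroth order part of $\bA a$ gives its action in the other slots, together with a term $\n\Ric_\psi*\,a$. This proves \eqref{eq:comm1}. For \eqref{eq:comm2}, apply \eqref{eq:comm0} to $b$, contract the first two slots and note that $(L-\bA)\dv b=\Ric_\psi*\,\n b$.
\end{proof}

\begin{lemma}\label{lem:structure}
Suppose (H) holds. There are linear operators $F$ and $G$ with smooth coefficients such that
\begin{equation}\label{eq:FG}
\n\bA a=\bA\n a+F(a)+\dv G(a),\qquad|F(a)|\leq C(|a|+|\n a|),\qquad|G(a)|\leq C|a|,
\end{equation}
with $G=0$ in case (H2). In case (H1) there is also a smooth field $U$ of endomorphisms of $E_{k+1}$, with $|U|\leq C$, such that
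\begin{equation}\label{eq:U}
\dv(Lb+Ub)=\bA\dv b+\tilde F(b),\qquad|\tilde F(b)|\leq C|\n b| .
\end{equation}
\end{lemma}

\begin{proof}
Case (H2) is immediate from \eqref{eq:comm1}. For (H1), note that if $\Pi$ is a parallel linear bundle map and $u$ a tensor field then $\Pi(\n u)=\dv\tilde u$, where $\tilde u(X,\ldots):=\Pi(X^\flat\otimes u)$. Applying this to $u=\Ric_\psi\otimes\,a$, the product rule shows that every term $\n\Ric_\psi*\,a$ has the form $\dv(\Ric_\psi*\,a)+\Ric_\psi*\,\n a$. Substituting into \eqref{eq:comm1} and \eqref{eq:comm2} gives both claims.
\end{proof}

\section{Derivative formulas}\label{sec:form}

We assume (H) in this section and the next. All $L^2$ norms are taken with respect to $\mu_\psi$, so bounded sections belong to $L^2$.
\bigbreak
Let $U$ be a smooth field of endomorphisms of $E_k$ with $\<Ua,a\>\leq C|a|^2$. The covariant Feynman-Kac formula along $X$ defines a semigroup $T^U_t$ on bounded measurable sections, with the following standard properties (see \cite{DT,Guneysu}). It satisfies
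\begin{equation}\label{eq:dom}
|T_t^Ua|\leq e^{Ct}P_t|a|,
\end{equation}
and so extends to $L^2$. By local parabolic regularity, $T^U_ta$ is smooth on $(0,\infty)\times M$ and solves $\partial_tT^U_ta=(L+U)T^U_ta$. It is smooth up to $t=0$ if $a$ is smooth. Since $\Ric_\psi\geq-\kappa$, the operator $\bA$ has the form $L+U$, and we denote its semigroup by $T_t$. For smooth bounded $h$ with bounded gradient we have $dP_th=T_t\,dh$, by \cite[Theorem~11.2]{Thompson}.

\begin{lemma}\label{lem:energy}
Let $a$ be bounded and measurable, and set $a_s:=T^U_sa$. Then for $0<t\leq1$ we have
\begin{equation}\label{eq:energy}
\int_0^tP_{t-s}|\n a_s|^2ds\leq CP_t|a|^2,\qquad\int_0^tP_{t-s}|\n a_s|\,ds\leq C\sqrt t\,(P_t|a|^2)^{1/2}.
\end{equation}
In particular $\int_0^1\|\n a_s\|_2^2\,ds<\infty$.
\end{lemma}

\begin{proof}
We have $(\A-\partial_s)|a_s|^2=|\n a_s|^2-2\<Ua_s,a_s\>$. Apply It\^o's formula to $|a_{t-r}|^2(X_r)$ for $r\in[0,t-\epsilon]$, stopped on leaving a large ball. Letting the ball increase to $M$, bounded and monotone convergence give
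\[
\int_\epsilon^tP_{t-s}|\n a_s|^2ds\leq P_{t-\epsilon}|a_\epsilon|^2+C\int_\epsilon^tP_{t-s}|a_s|^2ds .
\]
By \eqref{eq:dom} the right-hand side is at most $CP_t|a|^2$. This proves the first inequality. The second follows by the Cauchy-Schwarz inequality, and the last claim by integrating against $\mu_\psi$.
\end{proof}

Under (H1) we have no control on the growth of $\n\Ric_\psi$, so Duhamel's formula needs justification. By completeness there are smooth compactly supported functions $0\leq\chi_j\leq1$, with $|\n\chi_j|\leq1/j$, that are eventually equal to $1$ on each compact set.

\begin{lemma}\label{lem:duhamel}
Let $0\leq s<t\leq1$. Suppose $u$, $F$ and $G$ are smooth on $[s,t]\times M$ with
\[
\partial_ru_r=\bA u_r+F_r+\dv G_r .
\]
Suppose that $u,F\in L^2([s,t]\times M)$, that $u_s\in L^2$, that $G$ is bounded, and that $G=0$ in case (H2). Then, in $L^2$,
\[
u_t=T_{t-s}u_s+\int_s^tT_{t-r}F_r\,dr+\lim_{j\to\infty}\int_s^tT_{t-r}\dv(\chi_jG_r)\,dr .
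\]
\end{lemma}

\begin{proof}
In case (H1) we have $Z\in L^2$. Indeed $\Delta\psi$ is then bounded, and integration by parts gives
\[
\int\chi_j^2|Z|^2d\mu_\psi=-\frac12\int\big(\chi_j^2\Delta\psi+2\chi_j\<\n\chi_j,Z\>\big)d\mu_\psi\leq C+\frac12\int\chi_j^2|Z|^2d\mu_\psi .
\]
So $|Z||G|\in L^2([s,t]\times M)$ in both cases.

Let $u^j$ be the bounded smooth solution given by Duhamel's formula for the compactly supported data $\chi_ju_s$, $\chi_jF$ and $\chi_jG$. The difference $e:=u-u^j$ belongs to $L^2([s,t]\times M)$. It solves the equation with data $e_s=(1-\chi_j)u_s$, $F':=(1-\chi_j)F$ and $G':=(1-\chi_j)G$. For $\chi=\chi_i$, integration by parts gives
\begin{align*}
\frac d{dr}\|\chi e_r\|_2^2\leq\int\Big(&-\chi^2|\n e|^2+2\chi|\n\chi||\n e||e|+C\chi^2|e|^2+2\chi^2|e||F'|\\
&+2\chi^2|\n e||G'|+4\chi(|\n\chi|+\chi|Z|)|e||G'|\Big)d\mu_\psi\\
\leq C\|\chi e_r\|_2^2&+C\int\big(|\n\chi|^2|e|^2+|F'|^2+(1+|Z|^2)|G'|^2\big)d\mu_\psi .
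\end{align*}
Applying Gronwall's inequality and letting $i\to\infty$, we find
\[
\|u_t-u_t^j\|_2^2\leq C\|(1-\chi_j)u_s\|_2^2+C\int_s^t\!\!\int(1-\chi_j)^2\big(|F|^2+(1+|Z|^2)|G|^2\big)d\mu_\psi\,dr .
\]
This tends to zero as $j\to\infty$. Since $T_r$ is bounded on $L^2$, the cut-offs on $u_s$ and $F$ can be removed in the limit.
\end{proof}

The next estimate is a tensor analogue of the divergence estimates of Thalmaier and Thompson \cite{TT}.

\begin{proposition}\label{prop:div}
Suppose (H1) holds and $0<t\leq1$. The operator $T_t\dv$ extends from smooth compactly supported sections to an operator $D_t$ on $L^2$, with $D_t=T_{t/2}D_{t/2}$ and
\[
\|D_tb\|_2\leq Ct^{-1/2}\|b\|_2,\qquad\|D_tb\|_\infty\leq Ct^{-1/2}\|b\|_\infty .
\]
\end{proposition}

\begin{proof}
Let $b$ be smooth with compact support and set $b_s:=T^U_sb$, with $U$ as in \eqref{eq:U}. Then $\partial_s\dv b_s=\bA\dv b_s+\tilde F(b_s)$. By Lemma \ref{lem:energy}, we can apply Lemma \ref{lem:duhamel} on $[0,s]$ with $G=0$. Applying $T_{t-s}$ to the result gives
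\[
T_t\dv b=T_{t-s}\dv b_s-\int_0^sT_{t-r}\tilde F(b_r)\,dr,\qquad0<s<t .
\]
Average over $s\in(0,t)$ and use \eqref{eq:dom} and \eqref{eq:energy}. We find that, almost everywhere,
\[
|T_t\dv b|\leq C\Big(\frac1t+1\Big)\int_0^tP_{t-r}|\n b_r|\,dr\leq Ct^{-1/2}(P_t|b|^2)^{1/2}.
\]
Squaring and integrating gives the $L^2$ bound, and so the extension. The pointwise inequality and the factorization pass to $L^2$ limits, and the former gives the $L^\infty$ bound.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $a$ be a bounded measurable section of $E_k$ and set $a_r:=T_ra$. If $0<s<t\leq1$ and $\n a_s\in L^2$ then, almost everywhere,
\[
\n a_t=T_{t-s}\n a_s+\int_s^t\big(T_{t-r}F(a_r)+D_{t-r}G(a_r)\big)\,dr,
\]
with $F$ and $G$ as in \eqref{eq:FG}. The term involving $G$ is absent in case (H2).
\end{theorem}

\begin{proof}
By \eqref{eq:FG} and Lemma \ref{lem:energy}, we can apply Lemma \ref{lem:duhamel} to $u_r=\n a_r$. The limit is identified by dominated convergence, since
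\[
\|T_{t-r}\dv(\chi_jG(a_r))-D_{t-r}G(a_r)\|_2\leq C(t-r)^{-1/2}\|(1-\chi_j)G(a_r)\|_2
\]
by Proposition \ref{prop:div}.
\end{proof}

\section{Derivative estimates}\label{sec:est}

\begin{theorem}\label{thm:grad}
For bounded measurable sections $a$ and $0<t\leq1$ we have
\[
\|\n T_ta\|_\infty\leq Ct^{-1/2}\|a\|_\infty,\qquad[T_ta]\leq Ct^{-1/4}\|a\|_\infty .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:energy}, the formula of Theorem \ref{thm:formula} holds for almost every $s\in(0,t)$. Averaging over $s$ and using Proposition \ref{prop:div}, we get
\[
|\n a_t|\leq C\Big(\frac1t+1\Big)\int_0^tP_{t-r}|\n a_r|\,dr+C\|a\|_\infty\int_0^t(t-r)^{-1/2}dr .
\]
By \eqref{eq:energy}, the first estimate holds almost everywhere, and hence everywhere by continuity. The second follows from \eqref{eq:interp}.
\end{proof}

Now that $\n a_s$ is known to be bounded, we may take $s=t/2$ in Theorem \ref{thm:formula}. Factoring out half of each semigroup in the integral, we obtain
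\begin{equation}\label{eq:rep}
\n T_ta=T_{t/2}\n T_{t/2}a+\int_0^{t/2}T_{r/2}\Gamma_{r,t}a\,dr,\qquad\Gamma_{r,t}a:=T_{r/2}F(a_{t-r})+D_{r/2}G(a_{t-r}).
\end{equation}
For $r\leq t/2$, Theorem \ref{thm:grad} and Proposition \ref{prop:div} give
\begin{equation}\label{eq:Gamma}
\|\Gamma_{r,t}a\|_\infty\leq C(t^{-1/2}+r^{-1/2})\|a\|_\infty\leq Cr^{-1/2}\|a\|_\infty .
\end{equation}
Each $T_{r/2}\Gamma_{r,t}a$ is smooth, so the integral in \eqref{eq:rep} is continuous by dominated convergence. The identity therefore holds at every point.

\begin{theorem}\label{thm:holder}
For bounded measurable sections $a$ and $0<t\leq1$ we have
\[
[\n T_ta]\leq Ct^{-3/4}\|a\|_\infty .
\]
\end{theorem}

\begin{proof}
Apply the second estimate of Theorem \ref{thm:grad}, on $E_{k+1}$, to each term of \eqref{eq:rep}. This gives
\[
[\n T_ta]\leq C\Big(t^{-1/4}t^{-1/2}+\int_0^{t/2}r^{-1/4}r^{-1/2}dr\Big)\|a\|_\infty,
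\]
which is the required bound.
\end{proof}

\begin{theorem}\label{thm:regular}
Suppose (H) holds and $\Lambda<\infty$. Then every Stein solution is $B$-regular with $B=C(1+\Lambda)$.
\end{theorem}

\begin{proof}
Let $f$ be given by \eqref{eq:sol} and set $\omega:=\int_0^{\tau-1}dP_th\,dt$. Then $\|\omega\|_\infty\leq\Lambda$ and
\[
-\n df=\int_0^1\n T_t\,dh\,dt+\n T_1\omega .
\]
Insert \eqref{eq:rep} in both terms and exchange the order of integration. This gives $\n df=\int_0^1H_r\,dr$, where
\begin{align*}
H_r&:=-T_{r/2}b_r-T_{1/2}\n T_{1/2}\omega,\\
b_r&:=\n T_{r/2}\,dh+\1_{\{r<1/2\}}\Big(\int_{2r}^1\Gamma_{r,t}\,dh\,dt+\Gamma_{r,1}\omega\Big).
\end{align*}
By Theorem \ref{thm:grad} and \eqref{eq:Gamma} we have $\|b_r\|_\infty\leq C(1+\Lambda)r^{-1/2}$ and $\|\n T_{1/2}\omega\|_\infty\leq C\Lambda$. The three bounds on $H_r$ now follow from \eqref{eq:dom} and Theorems \ref{thm:grad} and \ref{thm:holder}, applied on $E_2$.
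\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Polynomial growth}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We repeat the argument for case (H2) with weighted norms. Constants now depend on $M,\psi,o$ and $N$. Set $\rho:=d(o,\cdot)$. Since $\Ric_\psi\geq2K>0$, we have $\Lambda\leq1/K$, all moments of $\mu_\psi$ are finite, and $P_t$ contracts the Wasserstein distance of every order $p\geq1$ \cite[Theorem~2.3.3]{WangBook}. Comparing the law of $X_t$ with $\mu_\psi$ gives $(P_t\rho^p)^{1/p}\leq\rho+2\mu_\psi(\rho^p)^{1/p}$. Hence $w^p\in L^1(\mu_\psi)$ and $P_tw^p\leq C_pw^p$ for every $p\geq0$.

For integers $i\geq0$ set $\|a\|_{(i)}:=\|a/w^i\|_\infty$. Define $[a]_{(i)}$ in the same way as $[a]$, but using only $|v|\leq1$ and dividing by $w(\gamma(0))^i$. Note that $w$ varies by at most a factor $2^N$ along such geodesics.

The semigroup $T_t$ acts on sections with $\|a\|_{(i)}<\infty$, and $\|T_ta\|_{(i)}\leq C\|a\|_{(i)}$. Lemma \ref{lem:energy} extends to these sections. To see this, truncate $a$ outside large balls. The solutions converge locally boundedly, hence locally smoothly by parabolic regularity, and Fatou's lemma applies. By \eqref{eq:comm1}, the identity in \eqref{eq:FG} holds with $G=0$ and $|F(a)|\leq C(|\n a|+w|a|)$. Thus $F(a_r)$ is square integrable, and Lemma \ref{lem:duhamel}, whose proof for $G=0$ uses only the lower bound on $\Ric_\psi$, again gives the formula of Theorem \ref{thm:formula}. Averaging over $s$ as before, we get
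\[
|\n T_ta|\leq Ct^{-1/2}(P_t|a|^2)^{1/2}+C\int_0^tP_{t-r}(w|a_r|)\,dr\leq Ct^{-1/2}w^{i+1}\|a\|_{(i)}.
\]
Interpolation and \eqref{eq:rep} now give, in turn,
\begin{gather*}
[T_ta]_{(i+1)}\leq Ct^{-1/4}\|a\|_{(i)},\qquad\|\Gamma_{r,t}a\|_{(i+1)}\leq Cr^{-1/2}\|a\|_{(i)},\\
[\n T_ta]_{(i+2)}\leq Ct^{-3/4}\|a\|_{(i)}.
\end{gather*}
In the proof of Theorem \ref{thm:regular} we therefore have $\|b_r\|_{(1)}\leq Cr^{-1/2}$ and $\|\n T_{1/2}\omega\|_{(1)}\leq C$, so
\[
\|H_t\|_{(1)}\leq Ct^{-1/2},\qquad\|\n H_t\|_{(2)}\leq Ct^{-1},\qquad[\n H_t]_{(3)}\leq Ct^{-5/4}.
\]
In particular $|\n df|\leq Cw$. For $v\in T_xM$ with $|v|\leq1$, the proof of Lemma \ref{lem:taylor} gives both of its inequalities with $B=Cw(x)^3$. For $|v|>1$ they hold too, since $J(v)=J(v^\dagger)=0$ and $|\Err_f(v)|\leq2\Lambda|v|+Cw(x)|v|^2$. The condition $\E[w(W)^3|\delta|^2]<\infty$ makes $J(\delta)$ integrable and, when $\E|R_1|<\infty$, justifies \eqref{eq:identity}. The proof of Theorem \ref{thm:main} now gives the result, with weight $w$ on $R_2$ and $w^2$ on $R_3$.
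\end{proof}

\end{document}
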